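# A short proof that pattern overlap implies runaway growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Doty, Maňuch, Rafiey and Stacho proved that if a hierarchical tile system produces an assembly that consistently overlaps a translate of itself, then it produces arbitrarily large assemblies. We give a short, self-contained proof. From the first attachment that creates an overlap, we construct a single producible block that binds to its own translate. Copies of this block then form an arbitrarily long chain.

## 1. Introduction

### The known result

The following theorem answered questions of Chen and Doty [2] and of Doty [3]. The terms are defined in Section 2.

**Theorem A** (Chen, Doty, Maňuch, Rafiey and Stacho [1]). *If a hierarchical tile system has a producible assembly that consistently overlaps a nonzero translate of itself, then it has arbitrarily large producible assemblies.*

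The only earlier proof I know is that of [1]. It imports Doty's theorem on unions of producible assemblies [3], which is proved by surgery on assembly trees. It then has four stages.

1. A curve that misses its translate by $v$ misses its translates by all nonzero integer multiples of $v$.
2. There is no cyclic system of $k$ disjoint curves, each missing its translate by $v$, whose ends are linked by jumps of positive multiples of $v$. This is proved by cutting and splicing curves in an induction on $k$, and it is the technical core of [1].
3. For every finite connected $S\subset\mathbb Z^2$, some component of $(S+2v)\setminus(S+v)$ misses $S$. Otherwise a cycle of components would contradict stage 2.
4. Adding a translate of such a component enlarges the assembly and preserves the hypothesis. This step is then iterated.

Stage 2 is essentially the translation case of Franks' lemma on periodic disk chains [7; 8, Lemme 2.7]. Citing that lemma would only move the work elsewhere.

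### What is new

We replace stages 2–4 by one explicit construction, which also gives a more precise conclusion.

**Theorem B.** *Let $\alpha$ be a producible assembly that consistently overlaps $\alpha+v$, where $v\in\mathbb Z^2\setminus\{0\}$. Then there is a producible assembly $D$ that binds to $D+v$. For every $n\ge0$, the copies $D,\,D+v,\dots,D+nv$ are pairwise non-overlapping and their union is producible.*

Theorem A follows at once, for every temperature and every vector $v$.

The idea is to shrink $\alpha$ before growing anything. A smallest self-overlapping producible subassembly is made of two pieces, neither of which overlaps its own translate. Only the geometry of these two pieces matters, so the theorems on systems of curves and on shapes are not needed.

We use two known lemmas and prove each in one short argument. Lemma 1 is the lattice form of stage 1, and Lemma 2 is the union theorem that [1] imports. The only outside fact we use is the Jordan curve theorem for polygons, with the usual ray-crossing test for the inside.

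## 2. Definitions

We use the model of [1]. Fix a finite set of tile types and a temperature $\tau\ge1$.

A *tile* is a position in $\mathbb Z^2$ together with a type. Adjacency, paths and connectedness refer to positions in the square grid. An *assembly* is a finite, nonempty, connected set of tiles with distinct positions.

Two sets of tiles *overlap* if they share a position. They are *consistent* if they have the same type at every shared position. For consistent sets, overlapping is therefore the same as intersecting.

Two adjacent tiles have a *bond*, whose nonnegative strength depends only on their types and relative position. Two assemblies *bind* if they do not overlap and the bonds between them have total strength at least $\tau$. An assembly is *producible* if it is a single tile or the union of two producible assemblies that bind. All these notions are invariant under translation.

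Since strengths are nonnegative, binding is monotone:

> **(M)** Suppose $X$ binds to $Y$. Let $X'$ and $Y'$ be non-overlapping assemblies such that $X'$ contains every tile of $X$ adjacent to $Y$, and $Y'\supseteq Y$. Then $X'$ binds to $Y'$.

Indeed, every bond between $X$ and $Y$ is also a bond between $X'$ and $Y'$.

Fix $v\in\mathbb Z^2\setminus\{0\}$. Call a set $X$ of tiles or positions *free* if it shares no position with $X+v$.

## 3. Two lemmas

**Lemma 1.** *If $X\subset\mathbb Z^2$ is finite, connected and free, then the sets $X+kv$, $k\in\mathbb Z$, are pairwise disjoint.*

*Proof.* We show by induction that $X$ misses $X+nv$ for every $n\geq 1$. The case $n=1$ is the hypothesis. Suppose the claim holds for $n$ and fails for $n+1$. Then $X-v$ meets $X+nv$, so
$$W=(X-v)\cup(X+nv)$$
is connected. Also, $W$ misses $X$.

Rotate the picture so that $v$ points to the right. Let $t$ be a highest point of $X$ and $s$ a lowest. Both $X$ and $W$ lie in the closed horizontal strip between $s$ and $t$. Take a simple grid path in $W$ from $t-v$ to $t+nv$. Close it to a simple polygon $J$ with three segments above the strip: up, across and down.

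The upward ray from $t$ crosses $J$ exactly once, so $t$ is inside $J$. The downward ray from $s$ misses $J$, so $s$ is outside. But $X$ contains a grid path from $t$ to $s$. This path misses $J$, since it stays in the strip and has no vertex in $W$. This is a contradiction. ∎

**Lemma 2.** *Let $A$ and $B$ be producible, consistent and overlapping. If $C$ is a union of connected components of $A\setminus B$, then $B\cup C$ is producible.*

*Proof.* Let $G$ be a largest producible assembly with $B\subseteq G\subseteq B\cup C$. Suppose the remainder $R=C\setminus G$ is nonempty.

Then $A$ meets both $G$ and $R$. Take a smallest producible subset of $A$ that meets both. It is not a single tile, so it is the union of two producible assemblies $X$ and $Y$ that bind. By minimality, neither of them meets both $G$ and $R$. We may therefore name them so that $X$ misses $R$, while $Y$ meets $R$ and misses $G$.

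Now $Y$ is a connected subset of $A\setminus B$ that meets $C$, so $Y\subseteq C$. Hence every tile of $X$ adjacent to $Y$ lies in $B\cup C=G\cup R$, and so in $G$. By (M), $G$ binds to $Y$. Then $G\cup Y$ contradicts the choice of $G$. ∎

## 4. Proof of Theorem B

**Step 1: the block.** Take a smallest producible subset of $\alpha$ that is not free. A single tile is free, so this subset is the union of two producible assemblies $A$ and $B$ that bind. By minimality, both are free. Hence $A$ overlaps $B+v$, or $B$ overlaps $A+v$. Name the two pieces so that the former holds.

Write $B_k=B+kv$. Since $A\subseteq\alpha$ and $B_1\subseteq\alpha+v$, the assemblies $A$ and $B_1$ are consistent. Let $C$ be the union of those components of $A\setminus B_1$ that contain a tile adjacent to $B_0$, and put
$$D=B_1\cup C .$$
By Lemma 2, $D$ is producible. By construction, $D$ contains every tile of $A$ adjacent to $B_0$.

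**Step 2: $C$ does not overlap $B_2$.** In this step we ignore types and consider only positions. Suppose $x\in C\cap B_2$. By the definition of $C$, there is a path in $C$ from $x$ to a neighbor of $B_0$. Stop this path at its first vertex adjacent to any of $B_0,B_{-1},B_{-2},\dots$. Call the resulting path $P$, and let its last vertex be adjacent to $B_k$, where $k\le0$.

By Lemma 1 applied to $B$, the starting point $x$ lies in no $B_j$ with $j\le 0$. Since $P$ stops before it can enter one of these sets, it misses all of them. It also misses $B_1$, because $P\subseteq C$. In particular, $P$ misses $B_{k-1}$ and $B_{k+1}$.

Both $P\subseteq A$ and $B_k$ are free, so it follows that $P\cup B_k$ is free. This set is connected, and it contains both $x$ and $x-(2-k)v\in B_k$. That contradicts Lemma 1.

**Step 3: $D$ binds to its translate.** The assemblies
$$D=B_1\cup C\qquad\text{and}\qquad D-v=B_0\cup(C-v)$$
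do not overlap, because:

- $B_1$ does not overlap $B_0$, since $B$ is free;
- $C$ does not overlap $C-v$, since $A$ is free;
- $C$ does not overlap $B_0$, since $A$ binds to $B_0$;
- $B_1$ does not overlap $C-v$, by Step 2.

We know that $A$ binds to $B_0$, that $D$ contains every tile of $A$ adjacent to $B_0$, and that $D-v\supseteq B_0$. By (M), $D$ binds to $D-v$. Translating by $v$, we see that $D+v$ binds to $D$.

**Step 4: the chain.** The assembly $D$ is connected and free. By Lemma 1, the copies $D+jv$ are pairwise non-overlapping. Each is producible and binds to the previous one. By (M), they can be attached one after another, so
$$D\cup(D+v)\cup\dots\cup(D+nv)$$
is producible for every $n$. It has $(n+1)|D|$ tiles. This proves Theorem B, and hence Theorem A. ∎

## 5. Remarks and credits

**A characterization.** Theorem B has a converse. If a producible $D$ binds to $D+v$, then $D\cup(D+v)$ is producible. By Lemma 1, it overlaps its translate by $v$ exactly in $D+v$, and this overlap is consistent. Thus, for each $v\ne0$, some producible assembly consistently overlaps its translate by $v$ if and only if some producible assembly binds to its translate by $v$. The block in our construction is also smaller than the given assembly, since $|D|<|A|+|B|\le|\alpha|$.

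**Comparison with [1].** The introduction of [1] describes the growth informally as periodic. The theorem proved there asserts unbounded size, and its proof chooses a new component at each iteration. That proof also has by-products which are not part of Theorem A and which we do not reprove: the theorems on curves and shapes, and the fact that the large assemblies can be chosen to contain $\alpha$.

**Sources of the ideas.**

- Lemma 1 is the lattice case of Hopf's theorem on chords of plane continua [4]. Our proof is a polygonal version of his argument, which is given in English in [5]. Versions of the lemma appear in the self-assembly literature in [1] and [6].
- Lemma 2 is Doty's union theorem [3], in the componentwise form used in [1]. The extremal proof above replaces his tree surgery. It is close in spirit to his analysis of the greedy producibility test in the same paper.
- The word "free" comes from the theory of Brouwer homeomorphisms, and Step 2 is a relative of the two-disk case of Franks' lemma [8, Lemme 2.5]. The device of stopping a curve at its first contact with a family of translates is also used in [1].

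The new ingredients are the reduction to two free pieces and the block $D=B_1\cup C$.
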